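\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{chunk}[thm]{}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\pd{\operatorname{pd}}
\def\id{\operatorname{id}}
\def\im{\operatorname{Im}}

\begin{document}
\title{A short proof of the rigidity of Burch and related submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey and Kobayashi proved that, over a local ring $(R,\m)$, two consecutive vanishings of Tor against a Burch submodule, or against the quotient by it, bound the projective dimension. We deduce both cases of this theorem from one diagram consisting of two commutative squares, with no computation in a free resolution. The argument applies to every homological functor; in particular, Burch submodules of any depth detect finite injective dimension by two consecutive vanishings of Ext. We also give one short proof of the theorems of Dey and Kobayashi on a single vanishing of Tor against a module $\m N$ or a weakly $\m$-full submodule.
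\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and all modules are finitely generated. A submodule $N$ of a module $X$ over a local ring $(R,\m)$ is \textit{Burch} if $\m(N:_X\m)\ne\m N$. The name was given to ideals by Dao, Kobayashi and Takahashi \cite{dkt}, and to submodules by Dey and Kobayashi \cite{dk}. It refers to the following result \cite[Theorem 5 (ii)]{b}.

\begin{thm}[Burch]
Let $I$ be a Burch ideal of a local ring $R$. An $R$-module $M$ with $\Tor^R_t(R/I,M)=\Tor^R_{t+1}(R/I,M)=0$ for some $t\ge1$ satisfies $\pd M\le t$.
\end{thm}

Our purpose is to give a simpler proof of its generalization \cite[Theorem 1.2]{dk}, the main theorem of Dey and Kobayashi.

\begin{thm}[Dey--Kobayashi; Theorem \ref{main}]\label{intro}
Let $R$ be a local ring, $N$ a Burch submodule of an $R$-module $X$, and $t\ge 1$ an integer. An $R$-module $M$ satisfies $\pd M\le t-1$ as soon as one of the following holds:
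\begin{enumerate}[\rm(1)]
\item $\Tor^R_t(X/N,M)=\Tor^R_{t+1}(X/N,M)=0$;
\item $\Tor^R_{t-1}(N,M)=\Tor^R_t(N,M)=0$.
\end{enumerate}
\end{thm}

The proof in \cite[Propositions 3.12 and 3.16]{dk} consists of two separate element chases, in which cycles and boundaries are lifted and corrected along a minimal free resolution of $M$. We replace both by the following observation. The Burch condition says that multiplication by some $a\in\m$ induces a nonzero map of vector spaces
\[
\alpha\colon (N:_X\m)/N\longrightarrow N/\m N.
\]
Preceded by the projection from $N:_X\m$, this map factors through $N$. Followed by the inclusion into $X/\m N$, it factors through $X/N$. Each hypothesis of the theorem then gives $\Tor_t^R(\alpha,M)=0$ by one long exact sequence, and hence $\Tor_t^R(R/\m,M)=0$.

The closest earlier idea is \cite[Lemma 3.6]{dk}, which extends part of \cite[Lemma 2.11]{dkt}. There the same element $a$ is used to split the residue field off $N/aN$. This would give case (2) quickly when $\depth N>0$, since $a$ can then be taken $N$-regular, and it is used in this way for Ext in \cite[Proposition 3.18]{dk}. To reach depth zero, Ghosh and Saha \cite[Lemma 4.8]{gs} adjoin a variable to $R$ and construct a Burch module of positive depth that specializes to $N\oplus X/N$. That construction involves $N$ and $X/N$ together, whereas each case of Theorem \ref{intro} concerns only one of them. We also note that the Burch condition on the pair $N\subseteq N:_X\m$ is the hypothesis of Avramov's theorem on extremal modules \cite[Theorem 4]{a}. What we add is the pair of factorizations above, which requires neither a regular element nor a change of rings.

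Since only long exact sequences are involved, the same proof covers Ext in either variable. In the first variable it yields the following statement.

\begin{thm}[Corollary \ref{ext}]\label{introinj}
Let $R$ be a local ring, $N$ a Burch submodule of an $R$-module $X$, and $M$ a nonzero $R$-module. Suppose that for some $t\ge\depth M$ one has $\Ext_R^t(X/N,M)=\Ext_R^{t+1}(X/N,M)=0$ or $\Ext_R^{t-1}(N,M)=\Ext_R^t(N,M)=0$. Then $\id M<t$.
\end{thm}

For the module $N$, finiteness of $\id M$ was obtained in \cite[Proposition 3.18]{dk} when $\depth N>0$. Following \cite[Theorem 5.3]{gs}, Dey, Ghosh and Samanta \cite[Theorem 1.6 (3)]{dgs} obtained it from three consecutive vanishings when $X$ is torsionless or has finite G-dimension.

Dey and Kobayashi also proved two theorems in which one vanishing of Tor suffices \cite[Theorems 1.3 and 1.4]{dk}. The first concerns modules $\m N$ and builds on work of Levin and Vasconcelos \cite{lv} and of Iyengar and Puthenpurakal \cite{ip}. The second concerns weakly $\m$-full submodules and extends results on ideals in \cite{cgtt,ck}. We derive both from a single short proposition; see Theorem \ref{one}.

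Section 2 fixes notation. Section 3 contains the proofs of Theorems \ref{intro} and \ref{introinj}. Section 4, which is independent of Section 3, treats the theorems with one vanishing. Section 5 gives examples showing that Theorem \ref{intro} is sharp.

\section{Preliminaries}

From now on $(R,\m)$ is a local ring and $k=R/\m$. We write $\pd$ and $\id$ for projective and injective dimension over $R$, with $\pd 0=-\infty$. Tor and Ext are zero in negative degrees.

\begin{dfn}[{\cite[Definitions 3.1 and 4.1]{dk}}]
For $R$-modules $N\subseteq X$, set $N:_X\m=\{x\in X\mid \m x\subseteq N\}$.
\begin{enumerate}[\rm(1)]
\item $N$ is a \textit{Burch} submodule of $X$ if $\m(N:_X\m)\ne\m N$. As $N\subseteq N:_X\m$, this means that $\m(N:_X\m)\not\subseteq\m N$.
\item $N$ is a \textit{weakly $\m$-full} submodule of $X$ if $\m N:_X\m=N$.
\end{enumerate}
\end{dfn}

Apart from the long exact sequence of Tor, the proof of Theorem \ref{intro} uses only the following textbook fact.

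\begin{chunk}\label{betti}
For an $R$-module $M$ and an integer $t\ge0$, each of the conditions $\Tor_t^R(k,M)=0$ and $\Ext^t_R(M,k)=0$ is equivalent to $\pd M<t$; see \cite[Section 1.3]{bh}.
\end{chunk}

The next fact is needed only for Theorem \ref{introinj}.

\begin{chunk}\label{bass}
If $M$ is a nonzero $R$-module, then $\Ext^j_R(k,M)\ne0$ for every integer $j$ with $\depth M\le j\le \id M$; see \cite{ffgr,r}.
\end{chunk}

\section{Burch submodules}

We start with the proof of the main theorem.

\begin{thm}\label{main}
Let $N$ be a Burch submodule of an $R$-module $X$, let $M$ be an $R$-module, and let $t\ge1$. Suppose that
\begin{enumerate}[\rm(1)]
\item $\Tor^R_t(X/N,M)=\Tor^R_{t+1}(X/N,M)=0$, or
\item $\Tor^R_{t-1}(N,M)=\Tor^R_t(N,M)=0$.
\end{enumerate}
Then $\pd M\le t-1$.
\end{thm}

\begin{proof}
Put $L=N:_X\m$ and choose $a\in\m$ with $aL\not\subseteq\m N$. Since $aL\subseteq N$ and $aN\subseteq\m N$, multiplication by $a$ defines the three horizontal maps of a commutative diagram
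\begin{equation}\label{diag}
\begin{tikzcd}[column sep=large]
L \ar[r,"a"] \ar[d,two heads,"p"'] & N \ar[d,two heads]\\
L/N \ar[r,"\alpha"] \ar[d,hook] & N/\m N \ar[d,hook,"i"]\\
X/N \ar[r,"a"] & X/\m N
\end{tikzcd}
\end{equation}
whose vertical maps are the natural ones. The kernel of $p$ is $N$, and the cokernel of $i$ is $X/N$. Write $T_j=\Tor^R_j(-,M)$.

In case (1), the lower square gives $T_t(i)T_t(\alpha)=0$ because $T_t(X/N)=0$, and $T_t(i)$ is injective because $T_{t+1}(X/N)=0$.

In case (2), the upper square gives $T_t(\alpha)T_t(p)=0$ because $T_t(N)=0$, and $T_t(p)$ is surjective because $T_{t-1}(N)=0$.

In both cases $T_t(\alpha)=0$. By the choice of $a$, the map $\alpha$ is a nonzero map of $k$-vector spaces, so the identity of $k$ factors through it. Hence $T_t(k)=0$, that is, $\pd M\le t-1$.
\end{proof}

The rest of this section records what else the diagram gives. By a \textit{homological functor} we mean a family $(T_j)_{j\in\mathbb Z}$ of additive covariant functors from $R$-modules to an abelian category, such that each exact sequence $0\to A\to B\to C\to0$ gives a long exact sequence
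\[
\cdots\to T_{j+1}(C)\to T_j(A)\to T_j(B)\to T_j(C)\to T_{j-1}(A)\to\cdots.
\]
Case (1) below contains \cite[Propositions 3.12 and 3.15]{dk}.

\begin{prop}\label{functor}
Let $N$ be a Burch submodule of an $R$-module $X$, let $(T_j)$ be a homological functor, and let $t\in\mathbb Z$. Suppose that
\begin{enumerate}[\rm(1)]
\item $T_t(X/N)=0$ and $T_{t+1}(X)\to T_{t+1}(X/N)$ is an epimorphism, or
\item $T_t(N)=0$ and $T_{t-1}(N)\to T_{t-1}(X)$ is a monomorphism.
\end{enumerate}
Then $T_t(k)=0$.
\end{prop}

\begin{proof}
We use \eqref{diag}. In case (1), since $X\to X/N$ factors through $X/\m N$, the map $T_{t+1}(X/\m N)\to T_{t+1}(X/N)$ is an epimorphism, and so $T_t(i)$ is a monomorphism. In case (2), since $N\to X$ factors through $L$, the map $T_{t-1}(N)\to T_{t-1}(L)$ is a monomorphism, and so $T_t(p)$ is an epimorphism. The lower square, respectively the upper square, now gives $T_t(\alpha)=0$. As the identity of $k$ factors through $\alpha$, we get $T_t(k)=0$.
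\end{proof}

Part (1) of the next corollary is in \cite[Propositions 3.15 and 3.16]{dk}, and part (2) contains Theorem \ref{introinj}.

\begin{cor}\label{ext}
Let $N$ be a Burch submodule of an $R$-module $X$, let $M$ be a nonzero $R$-module, and let $t\ge0$.
\begin{enumerate}[\rm(1)]
\item If $\Ext^j_R(M,X/N)=0$ for $j=t-1,t$, or $\Ext^j_R(M,N)=0$ for $j=t,t+1$, then $\pd M<t$.
\item If $\Ext^j_R(X/N,M)=0$ for $j=t,t+1$, or $\Ext^j_R(N,M)=0$ for $j=t-1,t$, then $\Ext^t_R(k,M)=0$. If in addition $t\ge\depth M$, then $\id M<t$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Proposition \ref{functor} to $T_j=\Ext_R^{-j}(M,-)$ in degree $-t$, and use \ref{betti}.

(2) Apply Proposition \ref{functor} in degree $t$ to $T_j=\Ext_R^j(-,M)$, regarded as a covariant functor to the opposite of the category of $R$-modules. The last assertion follows from \ref{bass}.
\end{proof}

\section{Weakly $\m$-full submodules}

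In this section $(F_n,\partial_n)$ is a minimal free resolution of an $R$-module $M$. For $N\subseteq X$ we view $F\otimes_RN$ as a subcomplex of $F\otimes_RX$.

Two remarks allow us to merge the arguments of \cite[Propositions 2.5 and 2.7, Theorems 4.10 and 4.12]{dk}, as far as they are needed for \cite[Theorems 1.3 and 1.4]{dk}. First, the vanishing of either $\Tor_t^R(M,N)$ or $\Tor_{t+1}^R(M,X/N)$ makes $\Tor_t^R(M,N)\to\Tor_t^R(M,X)$ injective. Second, it is enough for $N$ to be weakly $\m$-full in $\m X$, and this holds trivially for $N=\m X$. The use of Nakayama's lemma below goes back to \cite[Lemma, p.~316]{lv}, and the use of the socle comes from the proof of \cite[Theorem 4.12]{dk}.

\begin{prop}\label{zero}
Let $X$ be an $R$-module and $N$ a weakly $\m$-full submodule of $\m X$ such that $\m X/N$ has finite length. If $t\ge0$ and the natural map $\Tor_t^R(M,N)\to\Tor_t^R(M,X)$ is injective, then $\partial_{t+1}\otimes X=0$. In particular, if $X$ is also faithful, then $\pd M\le t$.
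\end{prop}

\begin{proof}
Consider the modules of boundaries
\[
B=\im(\partial_{t+1}\otimes X)\subseteq F_t\otimes_R\m X,\qquad
B'=\im(\partial_{t+1}\otimes N)\subseteq F_t\otimes_R\m N.
\]
The injectivity hypothesis says that $B\cap(F_t\otimes_RN)=B'$. Thus $B/B'$ embeds in $F_t\otimes_R(\m X/N)$ and has finite length. If $b\in B$ and $\m b\subseteq B'$, then the coordinates of $b$ in a basis of $F_t$ lie in $\m N:_{\m X}\m=N$, whence $b\in B'$. So $B/B'$ has zero socle, and therefore $B=B'$. But $B'\subseteq\m B$ since $N\subseteq\m X$. By Nakayama's lemma, $B=0$.

This means that the entries of $\partial_{t+1}$ annihilate $X$. If $X$ is faithful, then $\partial_{t+1}=0$ and $\pd M\le t$.
\end{proof}

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{dk}}]\label{one}
Let $N$ be a submodule of an $R$-module $X$, and let $t\ge0$.
\begin{enumerate}[\rm(1)]
\item If $N$ is faithful, and $\Tor_t^R(M,\m N)=0$ or $\Tor_{t+1}^R(M,X/\m N)=0$, then $\pd M\le t$.
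\item Suppose that $t\ge1$, that $X\ne0$, and that $X/N$ has finite length. If $\Tor_t^R(M,X/\m N)=\Tor_t^R(M,X)=0$, then $\depth X=0$ or $\pd M<t$.
\item Suppose that $X$ is faithful, $N$ is weakly $\m$-full in $X$, $N\subseteq\m X$, and $X/N$ has finite length. If $\Tor_t^R(M,N)=0$ or $\Tor_{t+1}^R(M,X/N)=0$, then $\pd M\le t$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Either vanishing makes the composite
\[
\Tor_t^R(M,\m N)\to\Tor_t^R(M,N)\to\Tor_t^R(M,X)
\]
injective, so its first map is injective. Apply Proposition \ref{zero} to the pair $\m N\subseteq N$.

(2) The same argument in degree $t-1$ gives $\partial_t\otimes N=0$. Hence $\im(\partial_t\otimes X)$ is a quotient of $F_t\otimes_R(X/N)$, and so is a finite length submodule of $F_{t-1}\otimes_RX$. If $\depth X>0$, it must be zero. Then $\Tor_t^R(M,X)=0$ gives
\[
F_t\otimes_RX=\im(\partial_{t+1}\otimes X)\subseteq\m(F_t\otimes_RX).
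\]
Since $X\ne0$, Nakayama's lemma yields $F_t=0$.

(3) We have $\m N:_{\m X}\m=(\m N:_X\m)\cap\m X=N$, and either vanishing makes $\Tor_t^R(M,N)\to\Tor_t^R(M,X)$ injective. Apply Proposition \ref{zero}.
\end{proof}

\section{Examples}

The bound in Theorem \ref{main} is attained in both cases.

\begin{ex}
Let $t\ge2$ and let $R$ be regular of dimension $t-1$. Then $N=\m$ is Burch in $X=R$, since $\m(\m:_R\m)=\m\ne\m^2$. The module $M=k$ satisfies both (1) and (2), and $\pd M=t-1$.
\end{ex}

In neither case can one of the two vanishings be omitted. The following is a variant of \cite[Example 8.1]{dk}.

\begin{ex}
Let $R=k[\![x,y]\!]/(xy)$, $X=R$ and $N=x^2R$. Then $x\in N:_R\m$ and $x^2\notin\m N=x^3R$, so $N$ is Burch. The module $M=R/xR$ has the infinite minimal free resolution
\[
\cdots\xrightarrow{y}R\xrightarrow{x}R\xrightarrow{y}R\xrightarrow{x}R\to0.
\]
Since $N\cong R/yR=k[\![x]\!]$, we get $\Tor^R_{j+1}(X/N,M)\cong\Tor^R_j(N,M)=0$ for every odd $j\ge1$.
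\end{ex}

\end{document}
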